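\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Om}{\Omega}
\newcommand{\M}{\overline{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Alternating trees and the kappa ring]{Alternating trees, rank one
cohomological field theories and the kappa ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the universal polynomials giving the tensor product of two rank
one cohomological field theories have nonnegative coefficients, and that these
coefficients count alternating trees by vertex degrees. This yields a positive
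Littlewood--Richardson rule for the kappa ring of $\M_{0,n}$ and of the moduli
of pointed curves of compact type. It follows that the kappa classes which are
nonnegative on boundary strata of $\M_{0,n}$ are closed under multiplication.
\end{abstract}
\maketitle

\section{Introduction}

A rank one cohomological field theory in genus zero is described by its
correlators $C_3,C_4,\dots$. The correlators of a tensor product are universal
polynomials $C_n=P_n(C',C'')$ in those of the two factors. For
$C_3'=C_3''=1$ the first of them are
\begin{equation}\label{E:first}
\begin{aligned}
P_4&=C_4'+C_4'',\\
P_5&=C_5'+5C_4'C_4''+C_5'',\\
P_6&=C_6'+(8C_4'^{\,2}+9C_5')C_4''+C_4'(8C_4''^{\,2}+9C_5'')+C_6''.
\end{aligned}
\end{equation}
These formulas raise two questions: are the coefficients of $P_n$ nonnegative
for every $n$, and what do they count? We answer both by proving that
\begin{equation}\label{E:main}
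P_n=\sum_{T}\ \prod_{v\ \mathrm{low}}C'_{\deg v+2}
\prod_{v\ \mathrm{high}}C''_{\deg v+2}.
\end{equation}
Here $T$ runs over the trees on $\{1,\dots,n-1\}$ in which every vertex is
either smaller than all its neighbors (low) or larger than all of them (high).

The problem of computing $P_n$ goes back to the work of Kontsevich and Manin,
with Kaufmann, on the quantum cohomology of a product \cite{KM}. Kaufmann
\cite{Ka} gave a K\"unneth formula in any rank, which involves the inverse of
an intersection matrix on $\M_{0,n}$. In rank one, Kaufmann, Manin and Zagier
\cite{KMZ} showed that inversion of power series followed by a Laplace
transform turns the tensor product into ordinary multiplication; see \cite{MZ}
for higher genus. Both descriptions determine $P_n$, but with cancellation. As
far as we know, the nonnegativity of $P_n$ has not been proved before, nor
have we seen it stated as a formal conjecture.

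The same polynomials govern the subring of $H^*(\M_{0,n},\QQ)$ generated by the
kappa classes. Pandharipande \cite{Pa} found a monomial basis of this ring and
showed that it determines the kappa ring of pointed curves of compact type in
every genus. Setayesh \cite{Se} gave explicit formulas for its product.
Monomials in kappa classes have positive expansions in boundary strata by work
of Gillespie, Griffin and Levinson \cite{GGL}. These monomials, however, span a
smaller cone than the kappa classes which are nonnegative on all strata. For
instance, the larger cone contains $\ka_1^2-5\ka_2$.

In this paper we use the extremal rays of the larger cone as a basis. Every
relation in the kappa ring then comes from the vanishing of basis elements,
and by \eqref{E:main} the structure constants count tuples of trees. In
particular the larger cone is closed under products. This is special to kappa
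classes: the analogous statement for all of $H^*(\M_{0,n})$ is false, by an
example of Pixton \cite{Pi}. We make no positivity claim for theories of
higher rank.

The trees in \eqref{E:main} are the alternating, or intransitive, trees of
Gelfand, Graev and Postnikov \cite{GGP}, which were enumerated by Postnikov
\cite{Po}. Our proof moves a marked leaf through the order of the labels. This
gives a Hamiltonian system for two generating series, and conservation of its
energy produces the convolution that underlies the formula of \cite{KMZ}.

Section 2 fixes notation and states the known results that we use. Section 3
proves the tree formula as an identity of power series over a commutative
algebra. Section 4 deduces \eqref{E:main} and the rule for the kappa ring, and
works out multiplication by $\ka_1$.

\section{Trees, boundary strata and kappa classes}

For a partition $\la$ we write $|\la|$ for the sum of its parts and $l(\la)$
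for their number. Given a sequence $v_1,v_2,\dots$, we put
$v_\la=v_{\la_1}v_{\la_2}\cdots$ and $v_\emptyset=1$.

A tree on a totally ordered set with at least two elements is
\emph{alternating} if each of its vertices is low or high. Let $\T_m$ be the
set of alternating trees on $\{1,\dots,m\}$. Every edge of such a tree joins a
low vertex to a high one. Hence for $T\in\T_m$
\begin{equation}\label{E:degrees}
\sum_{v\ \mathrm{low}}\deg v=\sum_{v\ \mathrm{high}}\deg v=m-1.
\end{equation}
Let $\mathrm{lo}(T)$ be the partition formed by the nonzero numbers
$\deg v-1$ with $v$ low, and define $\mathrm{hi}(T)$ in the same way from the
high vertices.

Let $R$ be a commutative $\QQ$-algebra. For $A\in x+x^2R[[x]]$, expand the
compositional inverse of $A$ and define $\widehat A\in1+zR[[z]]$ by
\begin{equation}\label{E:hat}
A^{-1}(y)=\sum_{j\ge0}h_j\frac{y^{j+1}}{(j+1)!},\qquad
\widehat A(z)=\sum_{j\ge0}h_jz^j.
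\end{equation}
The map $A\mapsto\widehat A$ is a bijection. Thus there is a unique operation
$\star$ on $x+x^2R[[x]]$ with
$\widehat{A\star B}=\widehat A\,\widehat B$. We call it the \emph{Laplace
product}.

For $n\ge3$, let $\M_{0,n}$ be the moduli space of stable rational curves with
$n$ marked points. Its closed boundary strata, among which we include the
whole space, are indexed by stable trees with $n$ legs. The stratum of a tree
with valences $n_1,\dots,n_r\ge3$ is isomorphic to $\prod_i\M_{0,n_i}$. Its
\emph{type} is the partition formed by the nonzero dimensions $n_i-3$.

\begin{lemma}\label{L:types}
There is a stratum of type $\mu$ in $\M_{0,n}$ if and only if
$|\mu|+l(\mu)\le n-2$.
\end{lemma}

\begin{proof}
A tree with $r$ vertices has $\sum_i n_i=n+2(r-1)$. Hence $|\mu|+r=n-2$, and
clearly $r\ge l(\mu)$. Conversely, pad $\mu$ with zeros to length
$r=n-2-|\mu|\ge1$. Take a path with $r$ vertices and attach legs so that the
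valences are $\mu_i+3$. This uses exactly $n$ legs.
\end{proof}

Let $\ka_i=\pi_*(\psi_{n+1}^{i+1})\in H^{2i}(\M_{0,n},\QQ)$, where $\pi$
forgets the last point of $\M_{0,n+1}$. For indeterminates
$s=(s_1,s_2,\dots)$ put
\[
E(s)=\exp\Big(\sum_{i\ge1}s_i\ka_i\Big),\qquad
v_d(s)=\int_{\M_{0,d+3}}E(s),\qquad
A_s(x)=\sum_{d\ge0}v_d(s)\frac{x^{d+1}}{(d+1)!}.
\]
We use the following three published results.
\begin{enumerate}
\item[(a)] (Keel \cite{Ke}.) The group $H^*(\M_{0,n},\ZZ)$ is torsion free and
is spanned by the classes of the strata. By Poincar\'e duality, a rational
class is therefore zero, respectively integral, if and only if its integrals
over all strata are zero, respectively integers.
\item[(b)] (Arbarello--Cornalba \cite{AC}.) The restriction of $\ka_i$ to a
stratum is the sum of the classes $\ka_i$ of its factors. Hence the integral of
$E(s)$ over a stratum of type $\mu$ is $v_\mu(s)$.
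\item[(c)] (Kaufmann--Manin--Zagier \cite{KMZ}.) We have
$\widehat{A_s}(z)=\exp(-\sum_{i\ge1}s_iz^i)$. Consequently
$A_{s+s'}=A_s\star A_{s'}$.
\end{enumerate}

\begin{lemma}\label{L:free}
Give $s_i$ degree $i$. Then $v_d$ is homogeneous of degree $d$, and
$v_d-s_d\in\QQ[s_1,\dots,s_{d-1}]$ for $d\ge1$. In particular the $v_\la$ with
$|\la|=d$ form a basis of the degree $d$ part of $\QQ[s]$.
\end{lemma}

\begin{proof}
Homogeneity holds because $\dim\M_{0,d+3}=d$. By (c), the coefficients of
$\widehat{A_s}$ satisfy Newton's identity
$dh_d=-\sum_{i=1}^d i s_ih_{d-i}$. So
$h_d+s_d\in\QQ[s_1,\dots,s_{d-1}]$. Inverting the series in \eqref{E:hat}
gives $v_d+h_d\in\QQ[h_1,\dots,h_{d-1}]$.
\end{proof}

\section{A cancellation-free formula for the Laplace product}

In this section $R$ is any commutative $\QQ$-algebra, and
\[
A(x)=\sum_{k\ge1}a_k\frac{x^k}{k!},\qquad
B(x)=\sum_{k\ge1}b_k\frac{x^k}{k!}
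\]
are series over $R$ with $a_1=b_1=1$. Primes on series denote derivatives. The
weight of an alternating tree is
\[
w(T)=\prod_{v\ \mathrm{low}}a_{\deg v}\prod_{v\ \mathrm{high}}b_{\deg v}.
\]

\begin{theorem}\label{T:trees}
We have
\begin{equation}\label{E:trees}
(A\star B)(x)=\sum_{k\ge1}\frac{x^k}{k!}\sum_{T\in\T_{k+1}}w(T).
\end{equation}
\end{theorem}

We first record the form in which the theorem will be applied.

\begin{corollary}\label{C:volumes}
For every $d\ge0$,
\[
v_d(s+s')=\sum_{T\in\T_{d+2}}v_{\mathrm{lo}(T)}(s)\,v_{\mathrm{hi}(T)}(s').
\]
\end{corollary}

\begin{proof}
Take $A=A_s$ and $B=A_{s'}$, so that $a_k=v_{k-1}(s)$ and $b_k=v_{k-1}(s')$.
By (c), the left side of \eqref{E:trees} is $A_{s+s'}$. Now compare the
coefficients of $x^{d+1}/(d+1)!$.
\end{proof}

\begin{remark}
The series $\widehat A$ begins $1-a_2z+(3a_2^2-a_3)z^2+\cdots$, so the
definition of $\star$ involves signs. Theorem \ref{T:trees} shows that real
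series with nonnegative coefficients are nevertheless closed under $\star$.
\end{remark}

Denote the right side of \eqref{E:trees} by $C(x)$. A \emph{marked tree of
shape} $(i,j)$ is a tree in $\T_{i+j+1}$ with the vertex $i+1$ marked. Thus $i$
vertices are smaller than the marked one and $j$ are larger. In generating
series we count such a tree $T$ by $w(T)p^iq^j/(i!\,j!)$. Let
\[
F=\sum_{i,j\ge0}f_{ij}\frac{p^iq^j}{i!\,j!},\qquad
G=\sum_{i,j\ge0}g_{ij}\frac{p^iq^j}{i!\,j!}
\]
be the generating series of the marked trees whose marked vertex is a high
leaf and a low leaf respectively, with $f_{00}=g_{00}=0$. A high leaf has a
smaller neighbor and a low leaf has a larger one, so
\begin{equation}\label{E:boundary}
F(0,q)=0,\qquad G(p,0)=0.
\end{equation}

Put $D=\partial/\partial p-\partial/\partial q$. In the coordinates $p$ and
$p+q$, this is the partial derivative with respect to $p$. Hence a series
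killed by $D$ is a series in $p+q$, and it is determined by its restriction to
either $p=0$ or $q=0$.

\begin{lemma}\label{L:flow}
We have
\begin{equation}\label{E:flow}
DF=A'(G),\qquad DG=-B'(F),
\end{equation}
and
\begin{equation}\label{E:energy}
A(G)+B(F)=C(p+q).
\end{equation}
\end{lemma}

\begin{proof}
Suppose the marked vertex is high of degree $k$. Cutting the tree at this
vertex gives an unordered set of $k$ alternating trees, each containing the
marked vertex as a high leaf. The smaller and the larger labels are
distributed among these trees in an arbitrary way. Since $b_1=1$, such marked
trees have generating series $b_kF^k/k!$. Likewise, those whose marked vertex
is low of degree $k$ have generating series $a_kG^k/k!$. The largest vertex of
an alternating tree is high, so marking it gives
\begin{equation}\label{E:largest}
C(p)=B(F(p,0)).
\end{equation}

Now consider the trees counted by $f_{i+1,j}$. Their vertex set is
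$\{1,\dots,i+j+2\}$, and $i+2$ is a high leaf. There are two cases.

First suppose that the neighbor of $i+2$ is not $i+1$. Exchange the labels
$i+1$ and $i+2$. They are consecutive and not joined by an edge, so on every
edge the smaller end remains the smaller end. We get an alternating tree of the
same weight in which $i+1$ is a high leaf. Conversely, a high leaf $i+1$ is
never joined to $i+2$, so the exchange can always be undone. This case
contributes $f_{i,j+1}$.

Next suppose that the neighbor is $i+1$, a low vertex of degree $k+1\ge1$.
Delete the leaf and cut at $i+1$. We get an unordered set of $k$ alternating
trees having $i+1$ as a low leaf, with $i$ smaller and $j$ larger vertices in
all. The vertex $i+1$ had weight $a_{k+1}$. So this case contributes the
coefficient of $p^iq^j/(i!\,j!)$ in
\[
\sum_{k\ge0}a_{k+1}\frac{G^k}{k!}=A'(G).
\]

The corresponding coefficient of $DF$ is $f_{i+1,j}-f_{i,j+1}$, which proves
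the first equation of \eqref{E:flow}. Reversing the order of the labels
exchanges low with high and $p$ with $q$, and the same argument gives the
second equation.

By \eqref{E:flow},
\[
D\big(A(G)+B(F)\big)=-A'(G)B'(F)+B'(F)A'(G)=0.
\]
Hence $A(G)+B(F)$ is a series in $p+q$. At $q=0$ it equals $C(p)$, by
\eqref{E:boundary} and \eqref{E:largest}.
\end{proof}

The system \eqref{E:flow} is Hamiltonian, with energy \eqref{E:energy}. To
prove the theorem we express the time $p$ in terms of the energy.

\begin{proof}[Proof of Theorem \ref{T:trees}]
Put $\alpha=A^{-1}$ and $\beta=B^{-1}$, and define
\[
H(y,Y)=\int_0^y\alpha'(Y-\eta)\,\beta'(\eta)\,d\eta\ \in R[[y,Y]].
\]
The series $B(F)$ and $C(p+q)$ have no constant term, so we may form
$K=H(B(F),C(p+q))$. Since $D$ kills $C(p+q)$, Lemma \ref{L:flow} gives
\[
DK=\alpha'(A(G))\,\beta'(B(F))\,B'(F)\,A'(G)=1.
\]
The last equality is the chain rule for $\alpha\circ A$ and $\beta\circ B$. By
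\eqref{E:boundary}, $K$ vanishes at $p=0$. Therefore $K=p$. Setting $q=0$ and
using \eqref{E:largest}, we obtain $H(C(p),C(p))=p$. This says that
$C^{-1}(Y)=H(Y,Y)$.

Write $\widehat A=\sum_ih_iz^i$ and $\widehat B=\sum_j\tilde h_jz^j$. By
\eqref{E:hat} we have $\alpha'(y)=\sum_ih_iy^i/i!$ and
$\beta'(y)=\sum_j\tilde h_jy^j/j!$. Hence
\[
C^{-1}(Y)=\sum_{i,j\ge0}h_i\tilde h_j\int_0^Y
\frac{(Y-\eta)^i\,\eta^j}{i!\,j!}\,d\eta
=\sum_{i,j\ge0}h_i\tilde h_j\frac{Y^{i+j+1}}{(i+j+1)!}.
\]
So $\widehat C=\widehat A\,\widehat B$, that is, $C=A\star B$.
\end{proof}

\section{Rank one theories and the kappa ring}

Work over a field of characteristic zero. A \emph{rank one cohomological field
theory} in genus zero, written in a basis vector of norm one, is a sequence of
$S_n$-invariant classes $I_n\in H^*(\M_{0,n})$, $n\ge3$, with the following
property: the restriction of $I_n$ to each boundary divisor
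$\M_{0,n_1}\times\M_{0,n_2}$ is $I_{n_1}\otimes I_{n_2}$. Its correlators are
$C_n=\int_{\M_{0,n}}I_n$. The tensor product of $I'$ and $I''$ is the sequence
of cup products $I_n'I_n''$.

\begin{theorem}\label{T:tensor}
For any two rank one theories, the correlators of their tensor product are
\[
C_n=\sum_{T\in\T_{n-1}}\ \prod_{v\ \mathrm{low}}C'_{\deg v+2}
\prod_{v\ \mathrm{high}}C''_{\deg v+2}\qquad(n\ge3).
\]
For partitions $\rho$ and $\sigma$, the monomial
$\prod_iC'_{\rho_i+2}\prod_jC''_{\sigma_j+2}$ occurs in this polynomial if and
only if
\begin{equation}\label{E:support}
|\rho|=|\sigma|=n-2,\qquad l(\rho)+l(\sigma)=n-1.
\end{equation}
\end{theorem}

\begin{proof}
We first recall from \cite{KM} why a universal polynomial exists. By (a), the
class of the diagonal in $\M_{0,n}\times\M_{0,n}$ is a rational combination of
products of two strata. The integral of $I_n'$ over a stratum
$\prod_i\M_{0,n_i}$ is $\prod_iC'_{n_i}$, and similarly for $I_n''$. Thus
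$C_n=P_n(C',C'')$ for a polynomial $P_n$ over $\QQ$ that does not depend on the
theories. It suffices to compare $P_n$ with the tree sum on a Zariski dense
set.

By (b), the classes $I_n'=\epsilon^{n-2}E(s)$ form a theory for all rational
$\epsilon$ and $s_i$. Its correlators are $C'_{k+2}=\epsilon^kv_{k-1}(s)$. By
Lemma \ref{L:free}, they take every sequence of rational values with
$C_3'\ne0$. Take also $I_n''=\delta^{n-2}E(s')$. The tensor product has
\[
C_n=(\epsilon\delta)^{n-2}v_{n-3}(s+s').
\]
By Corollary \ref{C:volumes} and \eqref{E:degrees}, this equals the tree sum.

The conditions \eqref{E:support} are necessary by \eqref{E:degrees}.
Conversely, assume them and put $k=n-2$. We show by induction on $k$ that some
tree has degree sequences $\rho$ and $\sigma$ on the two sides of its
bipartition. For $k=1$ take one edge. For $k\ge2$ we may assume
$l(\rho)\ge l(\sigma)$. Then $l(\rho)>k/2$, so $\rho$ has a part $1$. Also
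$l(\sigma)\le(k+1)/2<k$, so $\sigma$ has a part larger than $1$. Delete the
former part, decrease the latter by one, apply the induction hypothesis, and
restore the leaf. Finally, give the smallest labels to the vertices on the
$\rho$ side. The resulting tree is alternating and contributes the required
monomial.
\end{proof}

As a check, the coefficients of the polynomials \eqref{E:first} sum to $2$,
$7$ and $36$. These are the numbers of alternating trees on $3$, $4$ and $5$
vertices \cite{Po}.

We turn to the kappa ring $\ka^*(\M_{0,n})\subset H^*(\M_{0,n},\QQ)$. Regard
the $\ka_i$ for the moment as indeterminates, and define polynomials
$\Om_\la\in\QQ[\ka_1,\ka_2,\dots]$ by
\begin{equation}\label{E:Omega}
E(s)=\sum_\la v_\la(s)\,\Om_\la.
\end{equation}
The coefficient of $s_\la$ in $E(s)$ is a nonzero multiple of $\ka_\la$. So by
Lemma \ref{L:free} the $\Om_\la$ are well defined, homogeneous of degree
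$|\la|$, and form a basis of the polynomial ring. Taking the coefficient of
$s_d$ in \eqref{E:Omega} shows that $\Om_{(d)}=\ka_d$. The first new element
is $\Om_{(1,1)}=(\ka_1^2-5\ka_2)/2$.

For partitions $\la,\mu$ and $\nu=(\nu_1,\dots,\nu_r)$, let $c_{\la\mu}^\nu$ be
the number of tuples $(T_1,\dots,T_r)$ with $T_i\in\T_{\nu_i+2}$ and
\[
\mathrm{lo}(T_1)\cup\dots\cup\mathrm{lo}(T_r)=\la,\qquad
\mathrm{hi}(T_1)\cup\dots\cup\mathrm{hi}(T_r)=\mu.
\]
Here $\cup$ is the union of multisets of parts.

\begin{theorem}\label{T:kappa}
For all partitions $\la$ and $\mu$,
\begin{equation}\label{E:LR}
\Om_\la\,\Om_\mu=\sum_\nu c_{\la\mu}^\nu\,\Om_\nu.
\end{equation}
In $\ka^*(\M_{0,n})$, the $\Om_\la$ with $|\la|+l(\la)>n-2$ vanish. The others
form a basis of this ring, and a $\ZZ$-basis of its integral classes.
\end{theorem}

\begin{proof}
Apply Corollary \ref{C:volumes} to each part of $\nu$. This gives
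\[
v_\nu(s+s')=\sum_{\la,\mu}c_{\la\mu}^\nu\,v_\la(s)v_\mu(s').
\]
Now compare the coefficients of $v_\la(s)v_\mu(s')$ in $E(s)E(s')=E(s+s')$ to
obtain \eqref{E:LR}.

Integrate \eqref{E:Omega} over a stratum $Z$ of type $\mu$. By (b) and Lemma
\ref{L:free},
\begin{equation}\label{E:dual}
\int_Z\Om_\la=\delta_{\la\mu}.
\end{equation}
If $|\la|+l(\la)>n-2$, then no stratum has type $\la$ by Lemma \ref{L:types},
and $\Om_\la=0$ by (a). The remaining $\Om_\la$ therefore span the ring. By
\eqref{E:dual} and Lemma \ref{L:types}, the coefficients of any combination of
them are its integrals over strata. They are thus linearly independent, and by
(a) a combination is integral exactly when its coefficients are integers.
\end{proof}

Call a homogeneous class on $\M_{0,n}$ \emph{F-nef} if its integral over every
stratum is nonnegative.

\begin{corollary}\label{C:Fnef}
A product of F-nef classes of $\ka^*(\M_{0,n})$ is F-nef. Two nonzero F-nef
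classes of $\ka^*(\M_{0,n})$ of complementary degrees have strictly positive
intersection number.
\end{corollary}

\begin{proof}
By \eqref{E:dual}, the F-nef classes of a given degree in the kappa ring are
exactly the nonnegative combinations of the $\Om_\la$ of that degree. The first
claim now follows from \eqref{E:LR}.

For the second, let $|\la|+|\mu|=n-3$ and suppose that $\Om_\la$ and $\Om_\mu$
are nonzero. Then $l(\la)\le|\mu|+1$ and $l(\mu)\le|\la|+1$. Pad $\la$ with
zeros to length $|\mu|+1$ and add one to each entry, obtaining $\rho$. Form
$\sigma$ of length $|\la|+1$ from $\mu$ in the same way. These partitions
satisfy \eqref{E:support}, so some $T\in\T_{n-1}$ has $\mathrm{lo}(T)=\la$ and
$\mathrm{hi}(T)=\mu$. By \eqref{E:LR} and \eqref{E:dual}, the number of such
trees is $\int_{\M_{0,n}}\Om_\la\Om_\mu$.
\end{proof}

\begin{remark}
(A) Let $M^c_{g,n}$ be the moduli space of stable curves of compact type.
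Pandharipande \cite{Pa} proved that for $n>0$ the assignment
$\ka_i\mapsto\ka_i$ defines an isomorphism from $\ka^*(\M_{0,2g+n})$ onto the
kappa subring of the rational Chow ring of $M^c_{g,n}$. Hence the $\Om_\la$
with $|\la|+l(\la)\le2g-2+n$ form a basis of that subring, the other $\Om_\la$
vanish, and \eqref{E:LR} is its multiplication table. The resulting Betti
numbers are those found in \cite{Pa}.

(B) Corollary \ref{C:Fnef} fails outside the kappa ring. Pixton \cite{Pi}
constructed a nef divisor on $\M_{0,12}$ whose class is not a nonnegative
combination of boundary divisors. Separating it from their cone gives a curve
class which is nonnegative on every boundary divisor and negative on Pixton's
divisor. These two F-nef classes have negative product.
\end{remark}

\subsection{Example: multiplication by $\ka_1$}

The coefficient of $v_1(s')$ in Corollary \ref{C:volumes} counts the trees
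$T\in\T_{d+2}$ with $\mathrm{hi}(T)=(1)$. Such a tree has two low vertices with
one common neighbor, and all its other vertices are leaves. One of the low
vertices is $1$. Suppose that it carries $i$ leaves and the other one carries
$j$, so that $i+j=d-1$. The leaves at $1$ can be chosen in $\binom{d+1}{i}$
ways. The smallest of the remaining $j+2$ labels is the second low vertex, and
any of the other $j+1$ can be the common neighbor. Thus
\[
\frac{\partial v_d}{\partial s_1}
=\sum_{i+j=d-1}(j+1)\binom{d+1}{i}v_iv_j.
\]
By \eqref{E:Omega}, the coefficient of $\Om_\nu$ in $\ka_1\Om_\la$ is the
coefficient of $v_\la$ in $\partial v_\nu/\partial s_1$. For instance,
\begin{align*}
\ka_1\Om_{(1)}&=5\Om_{(2)}+2\Om_{(1,1)},\\
\ka_1\Om_{(2)}&=9\Om_{(3)}+\Om_{(2,1)},\\
\ka_1\Om_{(1,1)}&=8\Om_{(3)}+5\Om_{(2,1)}+3\Om_{(1,1,1)}.
\end{align*}
The first coefficients $5$, $9$, $8$ are those of \eqref{E:first}. It follows
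that
\[
\ka_1^3=61\,\Om_{(3)}+15\,\Om_{(2,1)}+6\,\Om_{(1,1,1)},
\]
which recovers the Weil--Petersson intersection number
$\int_{\M_{0,6}}\ka_1^3=61$.

\begin{thebibliography}{KMZ}

\bibitem[AC]{AC} E. Arbarello, M. Cornalba, {\em Combinatorial and
algebro-geometric cohomology classes on the moduli spaces of curves},
J. Algebraic Geom. 5 (1996), 705--749.

\bibitem[GGP]{GGP} I. M. Gelfand, M. I. Graev, A. Postnikov, {\em Combinatorics
of hypergeometric functions associated with positive roots}, The
Arnold--Gelfand Mathematical Seminars, Birkh\"auser, Boston, 1997, 205--221.

\bibitem[GGL]{GGL} M. Gillespie, S. T. Griffin, J. Levinson, {\em Degenerations
and multiplicity-free formulas for products of $\psi$ and $\omega$ classes on
$\M_{0,n}$}, Math. Z. 304 (2023).

\bibitem[Ka]{Ka} R. Kaufmann, {\em The intersection form in $H^*(\M_{0n})$ and
the explicit K\"unneth formula in quantum cohomology}, Internat. Math. Res.
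Notices 1996, no. 19, 929--952.

\bibitem[KMZ]{KMZ} R. Kaufmann, Yu. Manin, D. Zagier, {\em Higher
Weil--Petersson volumes of moduli spaces of stable $n$-pointed curves},
Comm. Math. Phys. 181 (1996), 763--787.

\bibitem[Ke]{Ke} S. Keel, {\em Intersection theory of moduli space of stable
$n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992),
545--574.

\bibitem[KM]{KM} M. Kontsevich, Yu. Manin, {\em Quantum cohomology of a
product}, with an appendix by R. Kaufmann, Invent. Math. 124 (1996), 313--339.

\bibitem[MZ]{MZ} Yu. Manin, P. Zograf, {\em Invertible cohomological field
theories and Weil--Petersson volumes}, Ann. Inst. Fourier 50 (2000), 519--535.

\bibitem[Pa]{Pa} R. Pandharipande, {\em The $\kappa$ ring of the moduli of
curves of compact type}, Acta Math. 208 (2012), 335--388.

\bibitem[Pi]{Pi} A. Pixton, {\em A nonboundary nef divisor on $\M_{0,12}$},
Geom. Topol. 17 (2013), 1317--1324.

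\bibitem[Po]{Po} A. Postnikov, {\em Intransitive trees}, J. Combin. Theory
Ser. A 79 (1997), 360--366.

\bibitem[Se]{Se} I. Setayesh, {\em The product rule in
$\kappa^*(\mathcal M_{g,n}^{ct})$}, arXiv preprint.

\end{thebibliography}
\end{document}
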